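# Bulk–surface Navier–Stokes–Cahn–Hilliard flows with instantaneous mass exchange and arbitrary densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of global weak solutions to the bulk–surface Navier–Stokes–Cahn–Hilliard model of Knopf and Stange in two and three dimensions, for all coupling parameters $K,L\in[0,\infty]$ and with no compatibility condition on the densities. The same proof settles the case $L=0$ with unmatched densities for the moving contact line model of Giorgini and Knopf. The key fact is that the phase field has $3/4$ of a time derivative in $L^2$ and the velocity has $2/7$, uniformly in $L$. Since $3/4+2/7>1$, the momentum carried by the boundary mass flux is a Young integral. We also remove the domination condition between the two potentials and find the exact condition on the initial mass.

## 1. Introduction

### 1.1 The models

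Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain with boundary $\Gamma$ and outer normal $\mathbf n$. In $\Omega$ we consider the Abels–Garcke–Grün system [1]:
$$
\begin{aligned}
&\partial_t(\rho v)+\operatorname{div}\big(v\otimes(\rho v-\rho' m_\Omega\nabla\mu)\big)-\operatorname{div}(2\nu_\Omega\mathbb Dv)+\nabla\pi=-\phi\nabla\mu,\qquad \operatorname{div}v=0,\\
&\partial_t\phi+\operatorname{div}(\phi v)=\operatorname{div}(m_\Omega\nabla\mu),\qquad \mu=-\Delta\phi+F'(\phi).
\end{aligned}
$$
On $\Gamma$ we put $w=v|_\Gamma$ and $j=m_\Omega\partial_{\mathbf n}\mu$, and impose
$$
\begin{aligned}
&\partial_t\psi+\operatorname{div}_\Gamma(\psi w)=\operatorname{div}_\Gamma(m_\Gamma\nabla_\Gamma\theta)-\beta j,\qquad \theta=-\Delta_\Gamma\psi+G'(\psi)+\alpha\partial_{\mathbf n}\phi,\\
&K\partial_{\mathbf n}\phi=\alpha\psi-\phi,\qquad Lj=\beta\theta-\mu,\qquad w\cdot\mathbf n=0 .
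\end{aligned}
$$
The values $K=\infty$ and $L=\infty$ stand for $\partial_{\mathbf n}\phi=0$ and $j=0$. The densities $\rho(\phi)$ and $\sigma(\psi)$ are affine, with slopes $\rho'$ and $\sigma'$. The system is closed in one of two ways.

**Model (KS)**, due to Knopf and Stange [10], requires $\operatorname{div}_\Gamma w=0$ and
$$
\begin{aligned}
&\partial_t(\sigma w)+\operatorname{div}_\Gamma\big(w\otimes(\sigma w-\sigma'm_\Gamma\nabla_\Gamma\theta)\big)-\operatorname{div}_\Gamma(2\nu_\Gamma\mathbb D_\Gamma w)+\nabla_\Gamma\pi_\Gamma\\
&\qquad+2\nu_\Omega[\mathbb Dv\,\mathbf n]_\tau+\gamma w=-\psi\nabla_\Gamma\theta-\tfrac12(\rho'+\beta\sigma')jw .
\end{aligned}
$$

**Model (GK)**, due to Giorgini and Knopf [4], requires
$$
2\nu_\Omega[\mathbb Dv\,\mathbf n]_\tau+\gamma w=-\psi\nabla_\Gamma\theta-\tfrac12\rho' jw .
$$
In this model we set $\sigma'=0$.

Test the momentum equations with $(\hat v,\hat w)$, where $\hat w=\hat v|_\Gamma$. Integration by parts in the bulk produces $-\rho'\int_\Gamma j\,w\cdot\hat w$ on the left. The right-hand side of the weak formulation therefore contains
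$$
\frac c2\int_0^T\!\!\int_\Gamma j\,w\cdot\hat w,\qquad c:=\rho'-\beta\sigma'. \tag{1.1}
$$
For $L>0$ the energy dissipation bounds $j$ in $L^2$. For $L=0$, the case of instantaneous mass exchange, it gives no such bound.

### 1.2 Previous results

Knopf and Stange [10] proved the existence of global weak solutions to (KS) for constant mobilities. They assume $\gamma\ge\gamma_*>0$, $\alpha\beta|\Omega|+|\Gamma|\neq0$, and the domination condition
$$
|F_1'(\alpha z)|\le\kappa_1|G_1'(z)|+\kappa_2\qquad(|z|<1) \tag{D}
$$
on the singular parts of the potentials. For $L=0$ they also impose a relation between the densities, whose purpose is to make (1.1) vanish. It is printed there as $\rho'+\beta\sigma'=0$, whereas the computation above gives $\rho'-\beta\sigma'=0$. We assume neither.

Stange [17] extended the existence theorem to non-degenerate mobilities, still assuming (D) and $\alpha\beta|\Omega|+|\Gamma|\ne0$. Removing the density relation is not among the results announced there. Two-dimensional strong solutions for regular data are studied in [16].

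For (GK), Giorgini and Knopf [4] treated matched densities. Gal, Lv and Wu [3] proved existence for unmatched densities when $L>0$, and for matched densities when $L=0$. The remaining case is pointed out as unresolved in [10]. Knopf, Lv and Wu [9] report the same state of knowledge and treat a Voigt regularisation of a related model.

To our knowledge, no earlier work gives a meaning to (1.1) for finite-energy solutions of (KS) or (GK) with $L=0$ and $c\ne0$.

### 1.3 What is new

1. Both models have global weak solutions for $L=0$ and **arbitrary densities** (Theorem 1).
2. As $L\to0$, any sequence of weak solutions has a subsequence converging to such a solution, and the term (1.1) converges (Theorem 2).
3. Condition (D), the condition $\alpha\beta|\Omega|+|\Gamma|\neq0$ and the positivity of $\gamma$ are not needed. Our condition on the initial mass is necessary and sufficient.

The mobilities may be any positive continuous functions. If $K=0$, $|\alpha|=1$ and (D) fails, we obtain $F'(\phi)$ and $G'(\psi)$ only in $L^2_tL^1_x$. In all other cases they lie in $L^2_tL^2_x$, as in earlier work. We do not address uniqueness.

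The proof uses three classical ideas: Young integration [18], time-translation estimates for fluids of variable density [15], and the skew-symmetric momentum equation from numerical analysis [6]. It does not use any earlier existence theorem for these models.

## 2. Setting and results

We assume the following throughout.

- **(A1)** $\Gamma$ is of class $C^2$, $K,L\in[0,\infty]$, $\alpha\in[-1,1]$ and $\beta\in\mathbb R$.
- **(A2)** $\rho,\sigma$ are affine and positive on $[-1,1]$. The functions $m_\Omega,m_\Gamma,\nu_\Omega,\nu_\Gamma\in C([-1,1])$ are positive, and $\gamma\in C([-1,1]^2)$ is nonnegative.
- **(A3)** $F=F_1+F_2$ and $G=G_1+G_2$. The functions $F_1,G_1\in C([-1,1])\cap C^2(-1,1)$ are convex and vanish at $0$ together with their first derivatives. These derivatives tend to $\pm\infty$ at $\pm1$. The functions $F_2,G_2$ belong to $C^{1,1}([-1,1])$.

We extend $F_2,G_2$ to compactly supported functions on $\mathbb R$ with $\Lambda$-Lipschitz derivatives.

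### 2.1 Spaces and forms

We regard bulk–surface pairs as functions on the disjoint union $\mathcal O=\Omega\sqcup\Gamma$, with measure $dx+d\Gamma$. Thus
$$
\Phi=(\phi,\psi),\quad M=(\mu,\theta),\quad U=(v,w),\quad \varrho=(\rho,\sigma),\quad P=(F,G)=P_1+P_2 .
$$
We use $m$, $\nu$, $\nabla$ and $\mathbb D$ in the same way. Let $H=L^2(\mathcal O)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $H^1(\mathcal O)=H^1(\Omega)\times H^1(\Gamma)$. Put
$$
V_0=\{(y,y_\Gamma)\in H^1(\mathcal O):y|_\Gamma=\alpha y_\Gamma\},\qquad W_0=\{(\zeta,\xi)\in H^1(\mathcal O):\zeta|_\Gamma=\beta\xi\}.
$$
Let $V=V_0$ if $K=0$ and $V=H^1(\mathcal O)$ otherwise. Let $W=W_0$ if $L=0$ and $W=H^1(\mathcal O)$ otherwise.

With $\chi(z)=1/z$ on $(0,\infty)$ and $\chi(0)=\chi(\infty)=0$, define, for $Y=(y,y_\Gamma)$ and $Z=(\zeta,\xi)$,
$$
\begin{aligned}
\mathsf k(\Phi,Y)&=\int_{\mathcal O}\nabla\Phi\cdot\nabla Y+\chi(K)\int_\Gamma(\alpha\psi-\phi)(\alpha y_\Gamma-y),\\
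\mathsf a_\Phi(M,Z)&=\int_{\mathcal O}m(\Phi)\nabla M\cdot\nabla Z+\chi(L)\int_\Gamma(\beta\theta-\mu)(\beta\xi-\zeta),\\
|Z|_L^2&=\|\nabla Z\|^2+\chi(L)\|\beta\xi-\zeta\|_{L^2(\Gamma)}^2 .
\end{aligned}
$$
The space $\mathcal N=\{Z\in W:|Z|_L=0\}$ is finite-dimensional and is the same for all $L<\infty$. Let $\Pi$ be the orthogonal projection of $H$ onto $\mathcal N$. By the usual compactness argument, $|\cdot|_L$ is equivalent to the $H^1$ norm on $W^\circ=W\cap\mathcal N^\perp$.

Momentum lives on $\mathcal O_*$, where $\mathcal O_*=\mathcal O$ for (KS) and $\mathcal O_*=\Omega$ for (GK). Let $\mathbb V$ consist of all $U=(v,v|_\Gamma)$ with $v\in H^1(\Omega)^d$, $\operatorname{div}v=0$ and $v\cdot\mathbf n=0$. For (KS) we also require $w\in H^1(\Gamma)^d$ and $\operatorname{div}_\Gamma w=0$. The norm of $\mathbb V$ is that of $H^1(\mathcal O_*)^d$.

Let $\mathbb H$ be the closure of $\mathbb V$ in $L^2(\mathcal O_*)^d$, which is the usual space of solenoidal fields. Let $\mathbb X=\mathbb V\cap W^{1,6}(\mathcal O_*)^d$; it embeds in $L^\infty$. Set
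$$
\mathsf d_\Phi(U,\hat U)=\int_{\mathcal O_*}2\nu(\Phi)\,\mathbb DU:\mathbb D\hat U+\int_\Gamma\gamma(\phi,\psi)\,w\cdot\hat w .
$$
Korn's inequalities in $\Omega$ and on $\Gamma$ [7] give
$$
\|U\|_{\mathbb V}^2\le C\big(\mathsf d_\Phi(U,U)+\|U\|_{\mathbb H}^2\big). \tag{2.1}
$$
The mass flux on $\mathcal O_*$ is $\mathcal J=\varrho(\Phi)U-\varrho'm(\Phi)\nabla M$. The free and total energies are
$$
\mathcal E_f(\Phi)=\tfrac12\mathsf k(\Phi,\Phi)+\int_{\mathcal O}P(\Phi),\qquad \mathcal E(U,\Phi)=\tfrac12\int_{\mathcal O_*}\varrho(\Phi)|U|^2+\mathcal E_f(\Phi).
$$

### 2.2 Fractional time derivatives and the boundary flux

Let $T>1$ be arbitrary; constants may depend on $T$. We write $L^pX=L^p(0,T;X)$ and $H^aX=H^a(0,T;X)$, and set
$$
\delta_hu(t)=u(t+h)-u(t),\qquad [u]_a=\sup_{0<h\le1}h^{-a}\|\delta_hu\|_{L^2(0,T-h;L^2)} .
$$
For velocities and densities, $L^2$ means $L^2(\mathcal O_*)$. **Fix $s\in(\frac14,\frac27)$.** We use two standard facts.

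**(T1)** Let $0<b<a<1$. If $u_n\to u$ in $L^2L^2$ and $\sup_n[u_n]_a<\infty$, then $[u]_a<\infty$ and $u_n\to u$ in $H^bL^2$. This follows by dominated convergence in the Slobodeckij seminorm.

**(T2)** Since $s<\frac12$, the space $C_c^\infty(0,T;L^2)$ is dense in $H^sL^2$. Extension by zero and multiplication by indicators of intervals are uniformly bounded in $H^s$ [11, Ch. 1, §11]. By Plancherel's theorem, $-\int_0^T\!\int r\,\partial_t\zeta$ therefore extends uniquely to a bounded bilinear form
$$
\langle\!\langle\partial_tr,\zeta\rangle\!\rangle\quad\text{on }H^{1-s}L^2\times H^sL^2 .
$$
Cutting off and mollifying $\zeta$ in time approximates it in $H^sL^2$, and also in $L^2H^1$ if $\zeta\in L^2H^1$. Hence this form equals the ordinary duality pairing when in addition $\partial_tr\in L^2(H^1)'$ and $\zeta\in L^2H^1$.

If $[\phi]_{3/4}<\infty$ and $\zeta\in H^sL^2(\Omega)\cap L^2H^1(\Omega)$, define
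$$
\mathsf j(\zeta)=\langle\!\langle\partial_t\phi,\zeta\rangle\!\rangle+\int_0^T\!\!\int_\Omega\big(m_\Omega(\phi)\nabla\mu-\phi v\big)\cdot\nabla\zeta . \tag{2.2}
$$
For a classical solution, Green's formula gives $\mathsf j(\zeta)=\int_0^T\!\int_\Gamma j\zeta$. Thus (2.2) is the usual weak conormal derivative.

### 2.3 Weak solutions

**Definition.** A triple $(U,\Phi,M)$ on $[0,\infty)$ is a *weak solution* with data $(U_0,\Phi_0)$ if the following hold for every $T$.

**(i)** We have
$$
U\in C_w([0,T];\mathbb H)\cap L^2\mathbb V,\qquad \Phi\in C([0,T];H)\cap L^\infty V\cap H^1W',\qquad M\in L^2W .
$$
Moreover $|\Phi|<1$ a.e., $P'(\Phi)\in L^2L^1(\mathcal O)$, and $(U,\Phi)(0)=(U_0,\Phi_0)$.

**(ii)** For a.e. $t$, all $Z\in W$ and all $Y\in V\cap L^\infty(\mathcal O)$,
$$
\langle\partial_t\Phi,Z\rangle+\mathsf a_\Phi(M,Z)=\int_{\mathcal O}\Phi U\cdot\nabla Z, \tag{2.3}
$$
$$
(M,Y)=\mathsf k(\Phi,Y)+\int_{\mathcal O}P'(\Phi)Y . \tag{2.4}
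$$

**(iii)** For all $\hat U\in C^1_c(0,T;\mathbb X)$,
$$
\int_0^T\!\Big[-\int_{\mathcal O_*}U\cdot\big(\varrho(\Phi)\partial_t\hat U+(\mathcal J\cdot\nabla)\hat U\big)+\mathsf d_\Phi(U,\hat U)+\int_{\mathcal O}\Phi\nabla M\cdot\hat U\Big]dt=\frac c2\,\mathsf j(v\cdot\hat v). \tag{2.5}
$$
If $c=0$, the right-hand side is zero. If $L>0$, then $\mathsf j(\zeta)$ means $\chi(L)\int_0^T\!\int_\Gamma(\beta\theta-\mu)\zeta$. In the remaining case, $\mathsf j$ is given by (2.2) and we require
$$
[\Phi]_{3/4}+[U]_{2/7}<\infty . \tag{2.6}
$$

**(iv)** For $t_0=0$ and all $t\ge t_0$,
$$
\mathcal E(U(t),\Phi(t))+\int_{t_0}^t\big(\mathsf d_\Phi(U,U)+\mathsf a_\Phi(M,M)\big)\le\mathcal E(U(t_0),\Phi(t_0)). \tag{2.7}
$$

Taking $Z\in\mathcal N$ in (2.3) gives the mass conservation law $\Pi\Phi(t)=\Pi\Phi_0$.

**Theorem 1.** *Consider (KS) or (GK) under (A1)–(A3). Let $U_0\in\mathbb H$ and $\Phi_0\in V$ with $|\Phi_0|\le1$. A weak solution exists if and only if*
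$$
(\Phi_0,N)<\|N\|_{L^1(\mathcal O)}\qquad\text{for all }N\in\mathcal N\setminus\{0\}. \tag{M}
$$
*In that case there is a weak solution with the following additional properties.*

*(a) It satisfies (2.6) for every $T$.*

*(b) It satisfies (2.7) also for a.e. $t_0>0$.*

*(c) If $K>0$, or $|\alpha|<1$, or (D) holds, then $P'(\Phi)\in L^2H$ and (2.4) holds for all $Y\in V$.*

For connected $\Gamma$ and $L=\infty$, condition (M) says that the means of $\phi_0$ and $\psi_0$ lie in $(-1,1)$. For connected $\Gamma$ and $L<\infty$, it says
$$
\Big|\beta\int_\Omega\phi_0+\int_\Gamma\psi_0\Big|<|\beta||\Omega|+|\Gamma| .
$$
The threshold in [10] is $(\beta^2|\Omega|+|\Gamma|)/\max\{1,|\beta|\}$, which is smaller unless $|\beta|\in\{0,1\}$.

**Theorem 2.** *Let $0<L_n\to0$, and let $(U_n,\Phi_n,M_n)$ be any weak solutions for $L=L_n$ with the same data. Then $[\Phi_n]_{3/4}+[U_n]_{2/7}$ is bounded for every $T$. There is a weak solution $(U,\Phi,M)$ for $L=0$ such that, along a subsequence and for every $T$,*
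$$
U_n\to U\ \text{in }L^2\mathbb H,\qquad \Phi_n\to\Phi\ \text{in }C([0,T];H),\qquad \nabla M_n\to\nabla M\ \text{in }L^2L^2(\mathcal O).
$$
*Moreover $\|\beta\theta_n-\mu_n\|_{L^2L^2(\Gamma)}=o(L_n^{1/2})$, and for every $\hat U\in C_c^1(0,T;\mathbb X)$,*
$$
\frac1{L_n}\int_0^T\!\!\int_\Gamma(\beta\theta_n-\mu_n)\,w_n\cdot\hat w\longrightarrow\mathsf j(v\cdot\hat v).
$$

Condition (M) is necessary because $(\Phi_0,N)=(\Phi(t),N)$ and $|\Phi|<1$ a.e. We assume (M) from now on.

## 3. The skew-symmetric momentum equation

Define $\mathcal F(t)\in\mathbb X'$ by
$$
\langle\mathcal F,\hat U\rangle=\frac12\int_{\mathcal O_*}\big[U\cdot(\mathcal J\cdot\nabla)\hat U-\hat U\cdot(\mathcal J\cdot\nabla)U\big]-\mathsf d_\Phi(U,\hat U)-\int_{\mathcal O}\Phi\nabla M\cdot\hat U. \tag{3.1}
$$

**Lemma 3.** *Let $(U,\Phi,M)$ have the regularity in (i), with $L^\infty\mathbb H$ in place of $C_w([0,T];\mathbb H)$, and satisfy (2.3). Assume $L>0$ or (2.6). Then $\mathsf j(\zeta)$ depends only on $\zeta|_\Gamma$, and (2.5) is equivalent to*
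$$
-\int_0^T\!\!\int_{\mathcal O_*}\varrho(\Phi)U\cdot\partial_t\hat U=\frac12\langle\!\langle\partial_t\varrho(\Phi),U\cdot\hat U\rangle\!\rangle+\int_0^T\langle\mathcal F,\hat U\rangle . \tag{3.2}
$$
*The pairing is taken over $\mathcal O_*$. For $L>0$ it is the ordinary duality pairing.*

*Proof.* The product $U\cdot\hat U$ lies in $L^2H^1(\mathcal O_*)$. Under (2.6) it also lies in $H^sL^2(\mathcal O_*)$. When $L=0$, each test below is performed after cutting off and mollifying in time. This preserves trace relations, and (T2) allows passage to the limit.

For $L>0$, the test $Z=(\zeta,0)$ in (2.3) shows that (2.2) equals $\chi(L)\int_0^T\!\int_\Gamma(\beta\theta-\mu)\zeta$. For $L=0$, the same test shows that $\mathsf j(\zeta)=0$ whenever $\zeta|_\Gamma=0$.

Put $\zeta=v\cdot\hat v$ and $\xi=w\cdot\hat w$. Since $\rho$ is affine and $\int_\Omega v\cdot\nabla\zeta=0$,
$$
\rho'\mathsf j(\zeta)=\langle\!\langle\partial_t\rho(\phi),\zeta\rangle\!\rangle-\int_0^T\!\!\int_\Omega\mathcal J\cdot\nabla\zeta .
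$$
For (KS), test (2.3) with $(\beta\zeta,\xi)$, which takes values in $W_0$. Multiplying by $\sigma'$ and using $\operatorname{div}_\Gamma w=0$ gives
$$
-\beta\sigma'\mathsf j(\zeta)=\langle\!\langle\partial_t\sigma(\psi),\xi\rangle\!\rangle-\int_0^T\!\!\int_\Gamma\mathcal J\cdot\nabla_\Gamma\xi .
$$
Hence, in both models,
$$
c\,\mathsf j(v\cdot\hat v)=\langle\!\langle\partial_t\varrho(\Phi),U\cdot\hat U\rangle\!\rangle-\int_0^T\!\!\int_{\mathcal O_*}\mathcal J\cdot\nabla(U\cdot\hat U).
$$
Substituting this into (2.5) gives (3.2). ∎

By Hölder's inequality,
$$
|\langle\mathcal F,\hat U\rangle|\le \mathfrak g_1\|\hat U\|_{L^\infty}+\mathfrak g_2\|\hat U\|_{\mathbb X},\qquad \mathfrak g_1\in L^1(0,T),\quad \mathfrak g_2\in L^{4/3}(0,T), \tag{3.3}
$$
with
$$
\mathfrak g_1=\|\mathcal J\|_{L^2}\|U\|_{\mathbb V},\qquad \mathfrak g_2=C\big(\|\mathcal J\|_{L^2}\|U\|_{L^3}+\|U\|_{\mathbb V}+\|\nabla M\|\big).
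$$
Since $\|U\|_{L^3}^2\le C\|U\|_{\mathbb H}\|U\|_{\mathbb V}$, the energy estimate controls the norms of $\mathfrak g_1$ and $\mathfrak g_2$ independently of $L$.

## 4. Time regularity

Let $E$ extend functions from $\Gamma$ to $\Omega$, constantly along normals and multiplied by a fixed cutoff. It is bounded $L^2(\Gamma)\to L^2(\Omega)$ and $W^{1,p}(\Gamma)\to W^{1,p}(\Omega)$.

### 4.1 The phase field

We first show that, for $Y=(y,y_\Gamma)\in H^1(\mathcal O)$ and $0<\varepsilon\le1$,
$$
\|Y\|^2\le C\varepsilon^2\|\nabla Y\|^2+C\varepsilon^{-2}\|Y\|_{W_0'}^2 . \tag{4.1}
$$
It suffices to treat small $\varepsilon$. Let $\vartheta=\min\{1,\operatorname{dist}(\cdot,\Gamma)/\varepsilon\}$. Pairing $Y$ with $(\vartheta^2y,0)\in W_0$ gives
$$
\|\vartheta y\|_{L^2}^2\le C\|Y\|_{W_0'}\big(\|\nabla y\|_{L^2}+\varepsilon^{-1}\|\vartheta y\|_{L^2}\big).
$$
Translation by $\varepsilon$ along normals gives $\|y\|_{L^2}^2\le C\|\vartheta y\|_{L^2}^2+C\varepsilon^2\|\nabla y\|_{L^2}^2$. Pairing $Y$ with $(\beta Ey_\Gamma,y_\Gamma)\in W_0$ gives
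$$
\|y_\Gamma\|_{L^2}^2\le C\|Y\|_{W_0'}\|y_\Gamma\|_{H^1}+C\|y\|_{L^2}\|y_\Gamma\|_{L^2}.
$$
Young's inequality now yields (4.1).

**Lemma 4.** *Let $\Phi\in L^\infty V\cap H^1W'$, $M\in L^2W$ and $\mathfrak g_0\in L^2(0,T)$. Suppose that $|M|_L\le\mathfrak g_0$ and $|\langle\partial_t\Phi,Z\rangle|\le\mathfrak g_0|Z|_L$ for all $Z\in W$. Suppose also that, for each $h$ and a.e. $t$,*
$$
\|\nabla\delta_h\Phi\|^2\le(\delta_hM,\delta_h\Phi)+\Lambda\|\delta_h\Phi\|^2 . \tag{4.2}
$$
*Then $[\Phi]_{3/4}\le C\|\mathfrak g_0\|_{L^2}$, with $C$ independent of $L$.*

*Proof.* Write $A=\|\mathfrak g_0\|_{L^2}^2$. On $W_0$ we have $|Z|_L=\|\nabla Z\|$, so $\|\partial_t\Phi\|_{W_0'}\le\mathfrak g_0$. Thus $\int_0^{T-h}\|\delta_h\Phi\|_{W_0'}^2\le Ah^2$. Also
$$
\int_0^{T-h}(\delta_hM,\delta_h\Phi)\,dt\le\int_0^{T-h}\big(\mathfrak g_0(t)+\mathfrak g_0(t+h)\big)\int_t^{t+h}\mathfrak g_0(\tau)\,d\tau\,dt\le2Ah .
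$$
Insert (4.1), with a fixed small $\varepsilon$, into (4.2). This gives $\int_0^{T-h}\|\nabla\delta_h\Phi\|^2\le CAh$. Then (4.1) with $\varepsilon=h^{1/4}$ gives $\int_0^{T-h}\|\delta_h\Phi\|^2\le CAh^{3/2}$. ∎

### 4.2 A basis for the velocity

**Lemma 5.** *There is an orthonormal basis $(e_i)\subset\mathbb X$ of $\mathbb H$, with span dense in $\mathbb X$, that has the following property. For each $0<\varepsilon\le1$, the orthogonal projection $S_\varepsilon$ onto the span of a suitable initial segment satisfies*
$$
\|U-S_\varepsilon U\|_{\mathbb H}\le C\varepsilon\|U\|_{\mathbb V},\quad \|S_\varepsilon U\|_{\mathbb X}\le C\varepsilon^{-2}\|U\|_{\mathbb H},\quad \|S_\varepsilon U\|_{L^\infty}\le C\varepsilon^{-3/2}\|U\|_{\mathbb H}. \tag{4.3}
$$

*Proof.* We exhibit Hilbert spaces $Z_2\subset Z_1\subset Z_0$, a Banach space $Z_*\subset Z_1$ in which $Z_2$ embeds densely, and linear maps $R:Z_1\to\mathbb V$ and $I:\mathbb V\to Z_1$ such that:

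- $RI=\mathrm{id}$, $I$ is bounded, and $I\mathbb X\subset Z_*$;
- $\|Rz\|_{\mathbb H}\le C\|z\|_{Z_0}$ and $\|Rz\|_{\mathbb X}\le C\|z\|_{Z_*}$;
- for each $z\in Z_1$ there is $z_\varepsilon\in Z_2$ with $\|z-z_\varepsilon\|_{Z_0}+\varepsilon^2\|z_\varepsilon\|_{Z_2}\le C\varepsilon\|z\|_{Z_1}$.

*Model (GK).* Take $Z_k=H^k(\Omega)^d$ and $Z_*=W^{1,6}(\Omega)^d$. Let $I$ be the inclusion and $R$ the Helmholtz projection. It is bounded on $W^{1,p}$ by the $W^{2,p}$ theory of the Neumann problem in $C^2$ domains [5, Ch. 2]. Obtain $z_\varepsilon$ by extension and mollification.

*Model (KS).* Take $Z_0=L^2(\mathcal O)^d$ and
$$
Z_1=(H_0^1(\Omega)\times H^1(\Gamma))^d,\qquad Z_2=Z_1\cap H^2(\mathcal O)^d,\qquad Z_*=Z_1\cap W^{1,6}(\mathcal O)^d .
$$
Let $z_\varepsilon=(1-\varepsilon^2\Delta)^{-1}z$, where $\Delta$ acts componentwise as the Dirichlet Laplacian in $\Omega$ and as $\Delta_\Gamma$ on $\Gamma$. The required estimate follows from the spectral theorem and $H^2$ regularity.

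Let $\mathbb P_\Gamma b=b_\tau-\nabla_\Gamma q$, where $\Delta_\Gamma q=\operatorname{div}_\Gamma b_\tau$. The metric of $\Gamma$ is $C^1$, so interior elliptic regularity in charts shows that $\mathbb P_\Gamma$ is bounded on $W^{1,p}(\Gamma)^d$ for $2\le p<\infty$. It is also bounded on $L^2(\Gamma)^d$.

Let $\mathcal B$ be the Bogovskiĭ operator [2, Thm. 10.11]. It is a right inverse of the divergence and is bounded from mean-free $L^p$ to $W_0^{1,p}$. It satisfies $\|\mathcal B\operatorname{div}y\|_{L^2}\le C\|y\|_{L^2}$ for $y\in H^1(\Omega)^d$ with $y\cdot\mathbf n=0$. The required maps are
$$
I(v,w)=(v-Ew,\,w),\qquad R(a,b)=(y-\mathcal B\operatorname{div}y,\ \mathbb P_\Gamma b),\quad\text{where } y=a+E\mathbb P_\Gamma b .
$$

*Conclusion in both models.* Give $\mathbb Y=RZ_2$ the quotient Hilbert norm. It embeds continuously and densely in $\mathbb X$. For $U\in\mathbb V$, the field $U_\varepsilon=R\big((IU)_\varepsilon\big)$ satisfies
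$$
\|U-U_\varepsilon\|_{\mathbb H}+\varepsilon^2\|U_\varepsilon\|_{\mathbb Y}\le C\varepsilon\|U\|_{\mathbb V}.
$$
Thus the embedding $\mathbb Y\subset\mathbb H$ is dense, and it is compact. Choose an orthonormal basis $(e_i)$ of $\mathbb H$ that is an orthogonal basis of $\mathbb Y$, with $\|e_i\|_{\mathbb Y}\uparrow\infty$. Let $S_\varepsilon$ project onto the span of those $e_i$ with $\|e_i\|_{\mathbb Y}\le\varepsilon^{-2}$.

The second estimate in (4.3) is immediate. The first follows from $\|U-S_\varepsilon U\|_{\mathbb H}\le\|U-U_\varepsilon\|_{\mathbb H}+\varepsilon^2\|U_\varepsilon\|_{\mathbb Y}$. The third follows from the Gagliardo–Nirenberg inequality $\|u\|_{L^\infty}\le C\|u\|_{L^2}^{1/4}\|u\|_{W^{1,6}}^{3/4}$, valid in dimensions at most three. ∎

We write $\mathbb X_n=\operatorname{span}\{e_1,\dots,e_n\}$. Note that $S_\varepsilon\mathbb X_n\subset\mathbb X_n$.

### 4.3 The velocity

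The next estimate is the main step. Its constant does not depend on any norm of $\partial_tr$.

**Lemma 6.** *Let $U\in L^\infty\mathbb H\cap L^2\mathbb V$. Let $r$ satisfy $0<r_*\le r\le r^*$, $[r]_{3/4}<\infty$ and $\partial_tr\in L^2(H^1(\mathcal O_*)')$. Let $\mathcal F$ be any functional obeying (3.3). Suppose that, in the sense of distributions on $(0,T)$,*
$$
\frac d{dt}\int_{\mathcal O_*}rU\cdot\hat U=\frac12\langle\partial_tr,U\cdot\hat U\rangle+\langle\mathcal F,\hat U\rangle . \tag{4.4}
$$
*Here either $\hat U$ ranges over $\mathbb X$, or $U$ takes values in $\mathbb X_n$ and $\hat U$ ranges over $\mathbb X_n$. Then $[U]_{2/7}\le C$, where $C$ depends only on $\Omega,T,r_*,r^*$ and on upper bounds for*
$$
[r]_{3/4},\quad\|U\|_{L^\infty\mathbb H},\quad\|U\|_{L^2\mathbb V},\quad\|\mathfrak g_1\|_{L^1},\quad\|\mathfrak g_2\|_{L^{4/3}} .
$$

*Proof.* **Step 1: a Young-type estimate.** In this step assume $[U]_{2/7}<\infty$. For a.e. $t$ define
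$$
\langle\mathcal R_h(t),\hat U\rangle=\int_t^{t+h}\big\langle\partial_\tau r(\tau),(U(\tau)-U(t))\cdot\hat U\big\rangle\,d\tau .
$$
We claim that, for $0<h\le1$ and $\hat U\in L^\infty(0,T-h;\mathbb X)$,
$$
\int_0^{T-h}|\langle\mathcal R_h(t),\hat U(t)\rangle|\,dt\le Ch^{29/28}[r]_{3/4}[U]_{2/7}\|\hat U\|_{L^\infty L^\infty}. \tag{4.5}
$$
For $\eta>0$, give $\mathbb X$ the norm $\|\cdot\|_{L^\infty}+\eta\|\cdot\|_{\mathbb X}$. Denote the dual norm by $\|\cdot\|_{\eta,*}$, and put
$$
Q(h)=\frac1h\int_0^{T-h}\|\mathcal R_h(t)\|_{\eta,*}\,dt .
$$
By continuity of translations in $L^2\mathbb V$,
$$
Q(h)\le C_\eta\|\partial_tr\|_{L^2(H^1)'}\sup_{0<\tau\le h}\|\delta_\tau U\|_{L^2(0,T-\tau;\mathbb V)}\longrightarrow0\qquad(h\to0).
$$
Splitting the integral at its midpoint gives
$$
\mathcal R_{2h}(t)=\mathcal R_h(t)+\mathcal R_h(t+h)+\delta_hr(t+h)\,\delta_hU(t).
$$
The $L^1L^1$ norm of the last term is at most $h^{3/4+2/7}[r]_{3/4}[U]_{2/7}$. Therefore
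$$
Q(2h)\le Q(h)+h^{1/28}[r]_{3/4}[U]_{2/7}.
$$
Summing over $h/2,h/4,\dots$ gives $Q(h)\le Ch^{1/28}[r]_{3/4}[U]_{2/7}$ with an absolute constant $C$. Letting $\eta\to0$ proves (4.5).

**Step 2: translation estimate.** Consider (4.4) with the coefficient $\frac12$ replaced by $\lambda\in\{0,\frac12\}$. If $\lambda=\frac12$, assume $[U]_{2/7}<\infty$. If $\lambda=0$, all terms below that carry the factor $\lambda$ are absent. Integration over $(t,t+h)$ gives, for a.e. $t$,
$$
\int_{\mathcal O_*} r(t+h)\,\delta_hU\cdot\hat U=(\lambda-1)\int_{\mathcal O_*}\delta_hr\;U(t)\cdot\hat U+\lambda\langle\mathcal R_h(t),\hat U\rangle+\int_t^{t+h}\langle\mathcal F(\tau),\hat U\rangle\,d\tau .
$$
Choose $\varepsilon=h^{2/7}$ and $\hat U=S_\varepsilon\delta_hU(t)$, and integrate over $t\in(0,T-h)$. Put $\omega=\|\delta_hU\|_{L^2(0,T-h;\mathbb H)}$.

By the first estimate in (4.3) and Young's inequality, the left-hand side is at least $\frac{r_*}2\omega^2-Ch^{4/7}$. The other two estimates and the $L^\infty\mathbb H$ bound give
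$$
\|\hat U\|_{L^2L^\infty}\le Ch^{-3/7}\omega,\qquad\|\hat U\|_{L^\infty L^\infty}\le Ch^{-3/7},\qquad\|\hat U\|_{L^4\mathbb X}\le Ch^{-4/7}\omega^{1/2}.
$$
The three terms on the right are therefore bounded, in order, by
$$
Ch^{3/4-3/7}\omega,\qquad C\lambda h^{29/28-3/7}[U]_{2/7},\qquad Ch^{1-3/7}+Ch^{1-4/7}\omega^{1/2}.
$$
Put $x=h^{-2/7}\omega$ and divide by $h^{4/7}$. We obtain
$$
x^2\le C\big(1+h^{1/28}x+\lambda h^{1/28}[U]_{2/7}+x^{1/2}\big).
$$
Absorbing $x$ and $x^{1/2}$ and taking the supremum over $h\le1$ gives
$$
[U]_{2/7}^2\le C+C\lambda[U]_{2/7}. \tag{4.6}
$$

**Step 3: conclusion.** We have
$$
|\langle\partial_tr,U\cdot\hat U\rangle|\le C\|\partial_tr\|_{(H^1)'}\big(\|U\|_{\mathbb V}\|\hat U\|_{L^\infty}+\|U\|_{L^3}\|\hat U\|_{\mathbb X}\big),
$$
which is a bound of the form (3.3). We may thus include this term in $\mathcal F$ and apply Step 2 with $\lambda=0$. This shows $[U]_{2/7}<\infty$, with a bound that depends on $\partial_tr$. Now apply Step 2 with $\lambda=\frac12$ and the original $\mathcal F$. Then (4.6) gives the asserted bound. ∎

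## 5. The singular potentials

Let
$$
\mathcal K_1=\{Y\in V:|Y|\le1\},\qquad\mathcal K=\{Y\in\mathcal K_1:\Pi Y=\Pi\Phi_0\},\qquad\mathcal C(Y)=\tfrac12\mathsf k(Y,Y)+\int_{\mathcal O}P_1(Y).
$$
The functional $\mathcal C$ is nonnegative, convex and continuous on $\mathcal K_1$.

Put $f_n=\max\{-n,\min\{n,F_1'\}\}$ on $(-1,1)$, and $f_n(z)=\pm n$ for $\pm z\ge1$. This function is Lipschitz and nondecreasing. Let $F_{1,n}$ be its primitive vanishing at $0$. Then $F_{1,n}$ increases with $n$, converges to $F_1$ on $[-1,1]$, and satisfies
$$
n(|z|-1)_+\le F_{1,n}(z)\le\max F_1+n(|z|-1)_+ . \tag{5.1}
$$
Define $g_n$ and $G_{1,n}$ in the same way, and put $p_n=(f_n,g_n)$. Define $\mathcal C_n$ on $V$ like $\mathcal C$, with $(F_{1,n},G_{1,n})$ in place of $P_1$. By (5.1), a bound on $\mathcal C_n(Y)$ bounds $\|Y\|_{H^1}$ uniformly in $n$.

Since $\mathcal C_n\ge\mathcal C_k$ for $n\ge k$, weak lower semicontinuity of $\mathcal C_k$ and monotone convergence give
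$$
Y_n\rightharpoonup Y\text{ in }V,\quad \sup_n\mathcal C_n(Y_n)<\infty\quad\Longrightarrow\quad Y\in\mathcal K_1,\quad\mathcal C(Y)\le\liminf_n\mathcal C_n(Y_n). \tag{5.2}
$$

For $\Phi\in\mathcal K$ and $B\in H$ we consider the inequality
$$
\mathcal C(Y)-\mathcal C(\Phi)\ge(B,Y-\Phi). \tag{5.3}
$$

**Lemma 7.** *Let $\Phi\in\mathcal K$ and $B\in H$.*

*(a) If (5.3) holds for all $Y\in\mathcal K$, there is $N\in\mathcal N$ such that it holds for all $Y\in\mathcal K_1$ with $B+N$ in place of $B$. Every such $N$ satisfies $\|N\|\le C(1+\|B\|)$.*

*(b) If (5.3) holds for all $Y\in\mathcal K_1$, then $|\Phi|<1$ a.e. and*
$$
\mathsf k(\Phi,Y)+\int_{\mathcal O}P_1'(\Phi)Y=(B,Y)\qquad\text{for all }Y\in V\cap L^\infty. \tag{5.4}
$$
*Moreover $\|P_1'(\Phi)\|_{L^q}\le C(1+\|B\|+\|\Phi\|_{H^1})$ for $q=1$. Under the hypothesis of Theorem 1(c), this holds for $q=2$, and (5.4) holds for all $Y\in V$.*

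*Proof.* (a) For $N\in\mathcal N$ we have $\sup_{Y\in\mathcal K_1}(Y,N)=\|N\|_{L^1}$. To see this, take $Y=\operatorname{sgn}N$, modified in a thin boundary layer of $\Omega$ if $K=0$. By (M) and the supporting hyperplane theorem, $\Pi\Phi_0$ is an interior point of the convex set $\Pi\mathcal K_1\subset\mathcal N$.

The function
$$
z\longmapsto\inf\{\mathcal C(Y)-(B,Y):Y\in\mathcal K_1,\ \Pi Y=z\}
$$
is finite and convex on $\Pi\mathcal K_1$. It therefore has a subgradient $N$ at $\Pi\Phi_0$, where its value is $\mathcal C(\Phi)-(B,\Phi)$. This is the first assertion.

Let $(N_i)$ be an orthonormal basis of $\mathcal N$. Fix $\delta>0$ and $Y_i^\pm\in\mathcal K_1$ with $\Pi Y_i^\pm=\Pi\Phi_0\pm\delta N_i$. Testing with $Y_i^\pm$ gives $\pm\delta(N,N_i)\le\mathcal C(Y_i^\pm)+C\|B\|$, which proves the bound.

(b) Let $\Phi^n=(\phi^n,\psi^n)$ minimise $\mathcal C_n(Y)-(B,Y)+\frac12\|Y-\Phi\|^2$ over $V$. Then
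$$
\mathcal C_n(\Phi^n)+\tfrac12\|\Phi^n-\Phi\|^2\le\mathcal C(\Phi)+(B,\Phi^n-\Phi).
$$
So $\Phi^n$ is bounded in $V$. By (5.2) and (5.3), its only weak cluster point is $\Phi$. Thus $\Phi^n\to\Phi$ in $H$, and $\limsup\mathcal C_n(\Phi^n)\le\mathcal C(\Phi)\le C(1+\|\Phi\|_{H^1}^2)$. With $B^n=B+\Phi-\Phi^n$, the Euler–Lagrange equation is
$$
\mathsf k(\Phi^n,Y)+(p_n(\Phi^n),Y)=(B^n,Y)\qquad(Y\in V). \tag{5.5}
$$

*Case 1: $K>0$ or $\alpha=0$.* The tests $(0,g_n(\psi^n))$ and $(f_n(\phi^n),0)$ are admissible. The first gives $\|g_n(\psi^n)\|_{L^2}\le\|B^n\|+C\|\Phi^n\|_{H^1}$. For the second, convexity, $|\alpha|\le1$ and (5.1) give, on $\Gamma$,
$$
(\alpha\psi^n-\phi^n)f_n(\phi^n)\le F_{1,n}(\alpha\psi^n)\le\max F_1+G_{1,n}(\psi^n).
$$
Hence $\|f_n(\phi^n)\|_{L^2}^2\le\|B^n\|^2+C(1+\mathcal C_n(\Phi^n))$.

*Case 2: $K=0$ and $\alpha\ne0$.* The function
$$
\ell_n(z)=\operatorname{sgn}(z)\min\{|f_n(z)|,|g_n(z/\alpha)|\}
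$$
is Lipschitz and nondecreasing. Thus $Y^n=(\ell_n(\phi^n),\alpha^{-1}\ell_n(\alpha\psi^n))$ lies in $V$, and $\mathsf k(\Phi^n,Y^n)\ge0$. Pointwise, $p_n(\Phi^n)Y^n\ge0$ and $|\alpha||Y^n|\le|p_n(\Phi^n)|$. So (5.5) gives
$$
|\alpha|\,\|Y^n\|^2\le\int_{\mathcal O}|p_n(\Phi^n)||Y^n|\le|\alpha|^{-1}\|B^n\|^2 . \tag{5.6}
$$

Suppose first that (D) holds, as it always does when $|\alpha|<1$. We may take $\kappa_1\ge1$. Then $|f_n(\alpha z)|\le\kappa_1|g_n(z)|+\kappa_2$ for all real $z$, so $|f_n|\le\kappa_1|\ell_n|+\kappa_2$. By (5.6), the $L^2(\Omega)$ norm of $f_n(\phi^n)$, and hence that of $\Delta\phi^n$, is at most $C(1+\|B^n\|)$.

We now use Nečas' theorem [12, Thm. 4.24]: if $u\in H^1(\Omega)$, $\Delta u\in L^2(\Omega)$ and $u|_\Gamma\in H^1(\Gamma)$, then
$$
\|\partial_{\mathbf n}u\|_{L^2(\Gamma)}\le C\big(\|\Delta u\|_{L^2(\Omega)}+\|u\|_{H^1(\Omega)}+\|u\|_{H^1(\Gamma)}\big).
$$
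It applies to $\phi^n$, whose trace is $\alpha\psi^n$. Testing (5.5) with $(\alpha Ey_\Gamma,y_\Gamma)$ gives, in the weak sense,
$$
-\Delta_\Gamma\psi^n+g_n(\psi^n)=B^n_\Gamma-\alpha\partial_{\mathbf n}\phi^n .
$$
Testing this with $g_n(\psi^n)$ yields $\|g_n(\psi^n)\|_{L^2}\le C(1+\|B^n\|+\|\Phi^n\|_{H^1})$.

Suppose next that (D) fails, so that $|\alpha|=1$. Given $A>0$, choose $z_A<1$ such that $|F_1'(z)|,|G_1'(z)|\ge A$ for $z_A\le|z|<1$. For $n\ge A$ we have $|Y^n|\ge A$ on $\{|\Phi^n|\ge z_A\}$. By (5.6), the integral of $|p_n(\Phi^n)|$ over this set is at most $\|B^n\|^2/A$. On its complement, $p_n(\Phi^n)$ is bounded uniformly in $n$.

In every case, therefore, $p_n(\Phi^n)$ is uniformly integrable. Pass to a subsequence with $\Phi^n\to\Phi$ a.e. Where $|\Phi|=1$ we have $|p_n(\Phi^n)|\to\infty$, so Fatou's lemma gives $|\Phi|<1$ a.e. By Vitali's theorem, $p_n(\Phi^n)\to P_1'(\Phi)$ in $L^1$, and (5.4) follows.

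Taking $Y=\Phi$ in (5.4) and using $|P_1'(z)|\le2zP_1'(z)+C$ gives the $L^1$ bound. The assertions for $q=2$ follow from the $L^2$ bounds above by weak compactness. ∎

We also need a chain rule. It is a variant of a known one (cf. [13]), and we include the proof.

**Lemma 8.** *Let $\Phi\in C([0,T];H)\cap L^\infty V\cap H^1W'$ take values in $\mathcal K$, with $[\Phi]_{3/4}<\infty$, and let $M\in L^2W$. Suppose that, at a.e. time, (5.3) holds on $\mathcal K$ with $B=M-P_2'(\Phi)$. Then, for every $t\in[0,T)$,*
$$
\mathcal E_f(\Phi(t))-\mathcal E_f(\Phi(0))=\int_0^t\langle\partial_t\Phi,M\rangle .
$$

*Proof.* The function $e(t)=\mathcal E_f(\Phi(t))$ is bounded and lower semicontinuous. For a.e. $\tau$ and all $t$,
$$
e(t)-e(\tau)\ge(M(\tau),\Phi(t)-\Phi(\tau))-\Lambda\|\Phi(t)-\Phi(\tau)\|^2 . \tag{5.7}
$$
Average over $\tau\in(t,t+h)$. The average of the first term on the right has modulus at most $\|M\|_{L^2(t,t+h;W)}\|\partial_t\Phi\|_{L^2(t,t+h;W')}$, which tends to zero. Together with lower semicontinuity, this gives $h^{-1}\int_t^{t+h}e\to e(t)$ for every $t<T$.

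By (5.7), for a.e. $\tau$,
$$
(M(\tau),\delta_h\Phi)-\Lambda\|\delta_h\Phi\|^2\le\delta_he(\tau)\le(M(\tau+h),\delta_h\Phi)+\Lambda\|\delta_h\Phi\|^2 .
$$
Integrate over $(0,t)$, divide by $h$ and let $h\to0$. The quadratic terms are $O(h^{1/2})$, and $h^{-1}\delta_h\Phi\to\partial_t\Phi$ in $L^2(0,t;W')$. ∎

## 6. Proof of Theorem 1

**Step 1: approximation.** Choose a sequence $(Y_i)$ that is dense in $\mathcal K$ for the norm of $V$. For $n\ge1$ put
$$
V_n=\operatorname{span}\{Y_i-\Phi_0:i\le n\}\subset V\cap\mathcal N^\perp .
$$
Let $\bar\Phi$ denote the truncation of $\Phi$ to $[-1,1]$. Extend $\varrho$ from $[-1,1]$ to a $C^1$ Lipschitz function $\tilde\varrho$ on $\mathbb R$, bounded above and below by positive constants.

We seek $U_n(t)\in\mathbb X_n$, $\Phi_n(t)\in\Phi_0+V_n$ and $M_n(t)\in W^\circ$. Put $r_n=\tilde\varrho(\Phi_n)$ and $\mathcal J_n=r_nU_n-\varrho'm(\bar\Phi_n)\nabla M_n$. Define $\mathcal F_n$ by (3.1), using $(U_n,\bar\Phi_n,M_n,\mathcal J_n)$. The equations are
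$$
(\partial_t\Phi_n,Z)+\mathsf a_{\bar\Phi_n}(M_n,Z)=\int_{\mathcal O}\bar\Phi_nU_n\cdot\nabla Z\qquad(Z\in W), \tag{6.1}
$$
$$
(M_n,Y)=\mathsf k(\Phi_n,Y)+\big(p_n(\Phi_n)+P_2'(\Phi_n),Y\big)\qquad(Y\in V_n), \tag{6.2}
$$
$$
\int_{\mathcal O_*}\big(r_n\partial_tU_n+\tfrac12\partial_tr_n\,U_n\big)\cdot\hat U=\langle\mathcal F_n,\hat U\rangle\qquad(\hat U\in\mathbb X_n). \tag{6.3}
$$
Initially $\Phi_n(0)=\Phi_0$, and $U_n(0)$ is the orthogonal projection of $U_0$ onto $\mathbb X_n$.

This is an ordinary differential equation for $(\Phi_n,U_n)$. Indeed, (6.1) is trivial for $Z\in\mathcal N$. Let $\mathcal A:W^\circ\to(W^\circ)'$ be the coercive operator defined by $\mathsf a_{\bar\Phi_n}$, and let $b$ be the functional on the right of (6.1). Then (6.1) says
$$
M_n=\mathcal A^{-1}(b-\partial_t\Phi_n).
$$
The form $(\mathcal A^{-1}Y,Y')$ is positive definite on $V_n$, because $V_n\perp\mathcal N$ and $W^\circ\oplus\mathcal N=W$ is dense in $H$. Hence (6.2) determines $\partial_t\Phi_n$, and then $M_n$. After that, (6.3) determines $\partial_tU_n$. By uniform coercivity and dominated convergence, all three depend continuously on $(\Phi_n,U_n)$. Peano's theorem gives a local $C^1$ solution.

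**Step 2: bounds and compactness.** Put $\mathcal E_{f,n}(Y)=\mathcal C_n(Y)+\int_{\mathcal O}P_2(Y)$. The tests $Z=M_n$, $Y=\partial_t\Phi_n$ and $\hat U=U_n$ give
$$
\frac d{dt}\mathcal E_{f,n}(\Phi_n)+\mathsf a_{\bar\Phi_n}(M_n,M_n)=\int_{\mathcal O}\bar\Phi_nU_n\cdot\nabla M_n, \tag{6.4}
$$
$$
\frac d{dt}\,\frac12\int_{\mathcal O_*}r_n|U_n|^2+\mathsf d_{\bar\Phi_n}(U_n,U_n)=-\int_{\mathcal O}\bar\Phi_nU_n\cdot\nabla M_n . \tag{6.5}
$$
The initial energies converge to $\mathcal E(U_0,\Phi_0)$, and $P_2$ is bounded. Adding the two identities and using (2.1), we find that the solutions are global and that
$$
\|U_n\|_{L^\infty\mathbb H}+\|U_n\|_{L^2\mathbb V}+\sup_t\mathcal C_n(\Phi_n(t))+\|\Phi_n\|_{L^\infty V}+\|M_n\|_{L^2W}\le C .
$$

Testing the time difference of (6.2) with $\delta_h\Phi_n\in V_n$ gives (4.2). Lemma 4 therefore applies with $\mathfrak g_0=C(|M_n|_L+\|U_n\|_{\mathbb V})$. Since (6.3) is (4.4), Lemma 6 applies next. Thus
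$$
[\Phi_n]_{3/4}+[r_n]_{3/4}+[U_n]_{2/7}\le C . \tag{6.6}
$$

A bounded subset of $L^2\mathbb V$ whose time translations are uniformly continuous in $L^2\mathbb H$ is relatively compact in $L^2\mathbb H$ [14, Thm. 3]. By (4.1) and the bound on $\partial_t\Phi_n$ in $L^2W_0'$, the $\Phi_n$ are equicontinuous in $H$. Hence, along a diagonal subsequence and for every $T$,
$$
U_n\to U\ \text{in }L^2\mathbb H\text{ and weakly in }L^2\mathbb V,\qquad\Phi_n\to\Phi\ \text{in }C([0,T];H),\qquad M_n\rightharpoonup M^\circ\ \text{in }L^2W .
$$
By (5.2), $\Phi(t)\in\mathcal K$ for all $t$, and (6.6) gives (2.6).

The inequality $\|u\|_{L^2(\Gamma)}^2\le C\|u\|_{L^2(\Omega)}\|u\|_{H^1(\Omega)}$ shows that $w_n$ and $\phi_n|_\Gamma$ converge in $L^2L^2(\Gamma)$. After a further extraction, $\bar\Phi_n$, $r_n$ and all coefficient functions converge boundedly a.e.

**Step 3: the Cahn–Hilliard equations.** The limit of (6.1) is (2.3) with $M^\circ$ in place of $M$. In particular $\Phi\in H^1W'$. For $i\le n$, convexity and (6.2) give
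$$
\mathcal C(Y_i)\ge\mathcal C_n(Y_i)\ge\mathcal C_n(\Phi_n)+\big(M_n-P_2'(\Phi_n),Y_i-\Phi_n\big).
$$
Integrate over an arbitrary time interval, and use (5.2) and Fatou's lemma. By the density of $(Y_i)$, inequality (5.3) holds on $\mathcal K$ for a.e. $t$, with $B=M^\circ-P_2'(\Phi)$.

Lemma 7 provides $N(t)\in\mathcal N$ such that $M=M^\circ+N$ satisfies (2.4). Taking $Y=Y_i^+-Y_i^-$ in (2.4) expresses $2\delta(N(t),N_i)$ through measurable functions, so $N$ is measurable. The bounds in Lemma 7 give $M\in L^2W$, $|\Phi|<1$ a.e., $P'(\Phi)\in L^2L^1$, and assertion (c). Adding $N$ changes neither $\nabla M$ nor $\mathsf a_\Phi(M,\cdot)$, so (2.3) still holds.

**Step 4: strong convergence of the flux.** This step is needed because $\mathcal F_n$ contains the product of $\mathcal J_n$ and $\nabla U_n$. By (6.4) and Step 2, for every $t$,
$$
\lim_n\Big[\mathcal E_{f,n}(\Phi_n(t))+\int_0^t\mathsf a_{\bar\Phi_n}(M_n,M_n)\Big]=\mathcal E_f(\Phi_0)+\int_0^t\!\!\int_{\mathcal O}\Phi U\cdot\nabla M .
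$$
By Lemma 8 and (2.3), the right-hand side equals $\mathcal E_f(\Phi(t))+\int_0^t\mathsf a_\Phi(M,M)$.

The free energy and each of the two parts of $\mathsf a$ are lower semicontinuous along the sequence. Each of these three terms therefore converges. In particular, $m(\bar\Phi_n)^{1/2}\nabla M_n$ converges weakly and its norm converges. We conclude that
$$
\mathcal E_{f,n}(\Phi_n(t))\to\mathcal E_f(\Phi(t))\ \text{ for all }t,\qquad\nabla M_n\to\nabla M,\quad\mathcal J_n\to\mathcal J\ \text{ in }L^2L^2 . \tag{6.7}
$$

**Step 5: the momentum equation.** By (6.7), every term of $\langle\mathcal F_n,e_i\rangle$ is the product of a strongly and a weakly convergent sequence in $L^2L^2$. Hence
$$
\langle\mathcal F_n,e_i\rangle\rightharpoonup\langle\mathcal F,e_i\rangle\quad\text{in }L^1(0,T).
$$
By (6.6) and (T1),
$$
r_n\to\varrho(\Phi)\ \text{ in }H^{1-s}L^2,\qquad U_n\to U\ \text{ in }H^sL^2 .
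$$
Multiply (6.3), with $\hat U=e_i$, by $\vartheta\in C_c^1(0,T)$ and integrate by parts in time. By (T2), the limit is (3.2) with $\hat U=\vartheta e_i$.

Finite sums of such fields are dense in $C_c^1(0,T;\mathbb X)$ for the $C^1$ norm, and every term of (3.2) is continuous for that norm. Thus (3.2) holds for all test fields, and Lemma 3 gives (2.5).

**Step 6: initial value and energy.** Let $y_n^i(t)=\int_{\mathcal O_*}r_n(t)U_n(t)\cdot e_i$. Then
$$
y_n^i(t)=y_n^i(0)+\tfrac12\langle\!\langle\partial_tr_n,\mathbf 1_{(0,t)}U_n\cdot e_i\rangle\!\rangle+\int_0^t\langle\mathcal F_n,e_i\rangle .
$$
The pairing converges uniformly in $t$ by (T2) and Step 5. The last integral also converges uniformly, since a weakly convergent sequence in $L^1$ is uniformly integrable. So $y_n^i$ converges uniformly to a continuous function $y^i$.

Fix $t$. Any weak cluster point $U^*\in\mathbb H$ of $U_n(t)$ satisfies
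$$
\int_{\mathcal O_*}\varrho(\Phi(t))\,U^*\cdot e_i=y^i(t)\qquad\text{for all }i .
$$
Since $\varrho$ is uniformly positive, these equations determine $U^*$. After redefining $U$ on a null set, we thus have $U_n(t)\rightharpoonup U(t)$ for all $t$, and $U(0)=U_0$. If $t_k\to t$, every weak cluster point of $U(t_k)$ satisfies the same equations. Hence $U\in C_w([0,T];\mathbb H)$.

Along a subsequence, $U_n(t_0)\to U(t_0)$ in $\mathbb H$ for $t_0=0$ and for a.e. $t_0>0$. By (6.7), the total energies converge at these times. Integrate the sum of (6.4) and (6.5) over $(t_0,t)$ and use weak lower semicontinuity. This gives (2.7) for all $t\ge t_0$ and completes the proof. ∎

## 7. Proof of Theorem 2

We may assume $L_n\le1$. The sets $\mathcal N$ and $\mathcal K$ do not depend on $n$, and $\Phi_n(t)\in\mathcal K$ for all $t$.

**Uniform bounds.** By (2.7) and (2.1), $U_n$ is bounded in $L^\infty\mathbb H\cap L^2\mathbb V$, $\Phi_n$ in $L^\infty V$, and $|M_n|_{L_n}$ in $L^2(0,T)$. Since $|\cdot|_{L_n}\ge|\cdot|_1$, the functions $M_n-\Pi M_n$ are bounded in $L^2H^1(\mathcal O)$.

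By (2.4) and convexity, (5.3) holds on $\mathcal K_1$ for a.e. $t$, with $\Phi=\Phi_n$ and $B=M_n-P_2'(\Phi_n)$. The bound in Lemma 7(a), applied with $N=\Pi M_n$, shows that $M_n$ is bounded in $L^2H^1(\mathcal O)$.

The test $Y=\delta_h\Phi_n\in V\cap L^\infty$ in the time difference of (2.4) gives (4.2). Lemma 4 therefore bounds $[\Phi_n]_{3/4}$ uniformly.

Since $L_n>0$, the density $r_n=\varrho(\Phi_n)$ satisfies $\partial_tr_n\in L^2(H^1(\mathcal O_*)')$, and Lemma 3 gives (4.4). We have no uniform bound on this derivative, and Lemma 6 does not require one. Hence (6.6) holds.

**The Cahn–Hilliard limit.** Extract a subsequence as in Step 2 of Section 6, with $M_n\rightharpoonup M$ in $L^2H^1(\mathcal O)$. Since $\|\beta\theta_n-\mu_n\|_{L^2L^2(\Gamma)}^2\le CL_n$, we have $M\in L^2W_0$.

For $Z\in W_0$ the boundary term in (2.3) vanishes, so the limit satisfies (2.3) with $L=0$. Inequality (5.3) on $\mathcal K_1$ passes to the limit as in Step 3. Lemma 7(b) then gives (2.4), $|\Phi|<1$ a.e., and $P'(\Phi)\in L^2L^1$.

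**Strong convergence.** Lemma 8 applies to each $(\Phi_n,M_n)$ and to $(\Phi,M)$. As in Step 4, for every $t$,
$$
\mathcal E_f(\Phi_n(t))+\int_0^t\!\!\int_{\mathcal O}m(\Phi_n)|\nabla M_n|^2+\frac1{L_n}\int_0^t\!\!\int_\Gamma(\beta\theta_n-\mu_n)^2\longrightarrow\mathcal E_f(\Phi(t))+\int_0^t\!\!\int_{\mathcal O}m(\Phi)|\nabla M|^2 .
$$
By lower semicontinuity, the first two terms converge separately and the third tends to zero. This gives $\nabla M_n\to\nabla M$ and $\mathcal J_n\to\mathcal J$ in $L^2L^2$, as well as the estimate $o(L_n^{1/2})$.

**Conclusion.** Steps 5 and 6 use only (4.4), the bounds (6.6) and the convergences just established. They give (2.5), weak continuity, the initial value, and $U_n(t)\rightharpoonup U(t)$ for all $t$. The energy inequality with $t_0=0$ passes to the limit by lower semicontinuity.

Finally, by the proof of Lemma 3,
$$
\frac1{L_n}\int_0^T\!\!\int_\Gamma(\beta\theta_n-\mu_n)\,w_n\cdot\hat w=\langle\!\langle\partial_t\phi_n,v_n\cdot\hat v\rangle\!\rangle+\int_0^T\!\!\int_\Omega\big(m_\Omega(\phi_n)\nabla\mu_n-\phi_nv_n\big)\cdot\nabla(v_n\cdot\hat v).
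$$
The first term on the right converges by (T1) and (T2). The second is the product of a strongly and a weakly convergent sequence. The limit is $\mathsf j(v\cdot\hat v)$. ∎
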